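\documentclass[10pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[equation]{\bf Remark}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\q}{\mathbf q}\newcommand{\n}{\mathbf n}
\newcommand{\D}{\mathcal D}\newcommand{\HH}{\mathfrak H}\newcommand{\Sg}{\mathfrak S}
\newcommand{\ep}{\varepsilon}\newcommand{\pc}{\preccurlyeq}\newcommand{\bs}{\backslash}

\begin{document}
\title{An orthogonality relation for $\GL(4,\R)$ with lower order terms,\\ valid up to the conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthogonality relation of Goldfeld, Stade and Woodbury for $\GL(4,\R)$ has a main term of size $T^9$ and an error term $O(T^{6+\ep})$. We determine all terms down to an error $O(T^{3+\ep})$, for arbitrary Fourier coefficients and without assuming temperedness. We also show that orthogonality persists for indices up to $T^{4-\ep}$, which in a bilinear form of the relation is the optimal range. On $\GL(n,\R)$ the corresponding exponents are $(n-1)(n-2)/2$ and $n$. For $n\ge5$ we assume a lower bound for Rankin--Selberg $L$-functions.
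\end{abstract}
\maketitle

\section{\bf Introduction and Main Theorem}

For integers $1\le\ell,m\le q$ prime to $q$, the mean of $\chi(\ell)\overline{\chi(m)}$ over the characters modulo $q$ is $\delta_{\ell,m}$. This relation has no error term, and it holds until $\ell$ and $m$ reach the conductor. We ask how much of these two features survives on $\GL(n)$.

Let $\{\phi_j\}$ be an orthogonal basis of even Hecke--Maass cusp forms for $\SL(n,\Z)$. Let $\alpha^{(j)}$ be the Langlands parameters and $\mathcal L_j=L(1,\mathrm{Ad}\,\phi_j)$. Let $A_j(M)$, for $M\in\mathbb N^{n-1}$, be the Fourier coefficients, normalized so that $L(s,\phi_j)=\sum A_j(m,1,\dots,1)m^{-s}$. Put
\[
\mathcal S(L,M;h)=\sum_j A_j(L)\overline{A_j(M)}\,\frac{h(\alpha^{(j)})}{\mathcal L_j},\qquad |M|=m_1m_2^2\cdots m_{n-1}^{n-1},\qquad D_k=\frac{k(k+1)}2 .
\]
If $h$ has height $1$ and width $T$, the family has total weight about $T^{D_n-1}$ and conductors about $T^n$.

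Zhou \cite{Zh} conjectured that $\mathcal S(L,M;h)$ is asymptotically diagonal. The case $n=2$ goes back to Bruggeman \cite{Br}. The case $n=3$ is due to Blomer \cite{Bl} and Goldfeld--Kontorovich \cite{GK}, and was refined in \cite{BZ}. For $n=4$, Goldfeld, Stade and Woodbury \cite{GSW} used the test function
\[
h_{T,R}(\alpha)=e^{(\alpha_1^2+\dots+\alpha_4^2)/T^2}\prod_{j\ne k}\frac{\Gamma\big(\frac{2+R+\alpha_j-\alpha_k}4\big)^2}{\Gamma\big(\frac{1+\alpha_j-\alpha_k}2\big)}\prod_{k=2}^4\big(1-4(\alpha_1+\alpha_k)^2\big)^{R/3},
\]
which has height $T^{8R}$. Assuming temperedness, they evaluated $\mathcal S((\ell,1,1),(m,1,1);h_{T,R})$ with error
\[
O\Big((\ell mT)^\ep\, T^{8R}\big((\ell m)^{2/5}T^6+(\ell m)^{7/32}T^5+(\ell m)^{15/2}T^4\big)\Big).
\]
This gives an asymptotic formula for $\ell m<T^{2/3-\ep}$. Wong \cite{Wo} extended the result to all $L,M$, again with the exponent $6$. The sequel \cite{GSW2} treats general $n$, with relative error $(\ell m)^{(n^2+13)/4}T^{1-n+\ep}$. It assumes temperedness, a conjecture of Ishii and Stade, and a lower bound of the following kind.

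\smallskip\noindent{\bf Hypothesis $\mathrm{LB}_n$.} {\it Let $\phi,\phi'$ be even Hecke--Maass cusp forms (or the constant $1$) of degrees $k,k'$ with $k+k'\le n$, and with parameters $\alpha,\alpha'$. Then $|L(1+it,\phi\times\phi')|\gg_\ep(2+|t|+|\alpha|+|\alpha'|)^{-\ep}$.}

\smallskip\noindent This is known for $n\le4$; see Section \ref{sec:euler}. For families ordered by conductor, Jana \cite{Ja} proved orthogonality for all $n$. Relations without the weights $\mathcal L_j^{-1}$ are proved in \cite{MT,FM}.

\subsection{\bf Main Theorem}
Our main terms are indexed by the compositions $\n=(n_1,\dots,n_r)$ of $n$. Write $\alpha=it$ with $t$ in $\R^n_0=\{t_1+\dots+t_n=0\}$. Cut $t$ into blocks $t^{(k)}\in\R^{n_k}$, and let $\tau_k$ be the sum of the entries of $t^{(k)}$. Put
\[
\wp_m(t)=\frac{2^{1-m}}{m!}\prod_{j<k\le m}\frac{t_j-t_k}{2\pi}\tanh\frac{\pi(t_j-t_k)}2,\qquad
d\nu_\n=\frac{n}{(2\pi)^{n-1}}\prod_{k=1}^r\wp_{n_k}(t^{(k)})\,dt_1\cdots dt_{n-1}.
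\]
Let $\chi_{M,p}$ be the Schur polynomial of highest weight $(v_p(m_1\cdots m_{n-1}),\dots,v_p(m_{n-1}),0)$. For $g=(g_1,\dots,g_r)$ in $\mathrm U(n_1)\times\dots\times\mathrm U(n_r)$, consider the Euler product
\begin{equation}\label{euler}
\prod_p\mathbb E\Big[\chi_{L,p}(g)\overline{\chi_{M,p}(g)}\prod_{j<k}\big|\det(1-p^{-1}g_j\otimes\bar g_k)\big|^2\Big].
\end{equation}
We denote it by $\Sg_\n(L,M)$ when $\mathbb E$ is the Haar average over $\{\det g=1\}$. This product converges absolutely. We denote it by $\Sg_\n(L,M;t)$ when $\mathbb E$ is the average over $\{\det g_k=p^{-i\tau_k}\text{ for all }k\}$. In that case each pair with $n_j=n_k=1$ contributes $|\zeta(1+i\tau_j-i\tau_k)|^{-2}$, and the rest converges absolutely. For $r=1$ both products equal $\delta_{L,M}$. Finally, let
\[
\mathcal M(L,M;h)=\sum_\n\frac{(-1)^{r-1}}r\int h(it)\,\Sg_\n(L,M;t)\,d\nu_\n,\qquad N=\max(|L|,|M|).
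\]

\begin{thm}[\bf Main Theorem]\label{main}
Let $n=4$, let $R$ be sufficiently large, and let $\ep>0$.

{\rm(a)} For fixed $L,M\in\mathbb N^3$,
\begin{multline*}
T^{-8R}\,\mathcal S(L,M;h_{T,R})=\delta_{L,M}\big(\mathfrak c_9T^9+\mathfrak c_7T^7+\mathfrak c_5T^5\big)-\Sg_{3,1}(L,M)\big(\mathfrak c_6T^6+\mathfrak c_4T^4\big)\\
-\Sg_{2,2}(L,M)\,\mathfrak c_5'T^5+\Sg_{2,1,1}(L,M)\,\mathfrak c_4'T^4+O_{L,M,R,\ep}(T^{3+\ep}).
\end{multline*}
The constants depend only on $R$, and $\mathfrak c_9,\mathfrak c_6,\mathfrak c_5',\mathfrak c_4'>0$.

{\rm(b)} Let $\delta>0$ and $R\ge R_0(\delta)$. Uniformly for $N\le T^{3-\delta}$,
\[
\mathcal S(L,M;h_{T,R})=\mathcal M(L,M;h_{T,R})+O(NT^{3+8R+\ep}).
\]
The terms of $\mathcal M$ with $r\ge2$ are uniformly $O(T^{6+8R+\ep})$.

{\rm(c)} Uniformly for $N\le T^4$,
\[
\mathcal S(L,M;h_{T,R})=\delta_{L,M}\int h_{T,R}\,d\nu_{(4)}+O\big((T+N)T^{5+8R+\ep}\big).
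\]
\end{thm}

\begin{rmrk}
The theorem is unconditional. At non-tempered forms any branch of $h_{T,R}$ may be taken. For $L=M=(1,1,1)$ we have $\Sg_{3,1}=\zeta(2)/\zeta(8)$, so the term of order $T^6$ does occur. There is no term of order $T^8$; thus the constant $\mathfrak c_2$ of \cite{GSW} is zero. If $|L|/|M|$ is not the fourth power of a rational number, all main terms in (a) vanish. The implied constant in (a) is ineffective, because the proof uses Roth's theorem.
\end{rmrk}

We deduce this from two theorems for general $n\ge2$. Throughout, $C$ and $c$ denote large and small positive constants that depend only on $n$ and may change from line to line. Fix $\eta>0$ and let $T^\eta\le Z\le T^c$. A \emph{test function} is a smooth symmetric function $h$ on $\R^n_0$ or $\R^n$, supported in
\[
\Omega=\{t:\ |t|\le TZ,\ \ |t_j-t_k|\ge T/Z\ \ (j\ne k)\},
\]
whose derivatives of order $l$ are $O_l((Z/T)^l)$. We set $h(\alpha)=h(\im\alpha)$.

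\begin{thm}\label{expansion}
Assume $\mathrm{LB}_n$, and let $h$ be a test function on $\R^n_0$.

{\rm(a)} If $N\le T^{n-1}Z^{-C}$, then $\mathcal S(L,M;h)=\mathcal M(L,M;h)+O(Z^CNT^{D_{n-2}})$.

{\rm(b)} For fixed $L,M$,
\[
\mathcal S(L,M;h)=\sum_\n\frac{(-1)^{r-1}}r\,\Sg_\n(L,M)\int h\,d\nu_\n+O_{L,M}(Z^CT^{D_{n-2}}).
\]
\end{thm}

\begin{thm}\label{range}
Assume $\mathrm{LB}_n$. Let $h$ be a test function on $\R^n_0$, and let $\varrho\in C_c^\infty(-1,1)$ have integral $1$.

{\rm(a)} If $N\le T^n$, then $\mathcal S(L,M;h)=\delta_{L,M}\int h\,d\nu_{(n)}+O\big(Z^C(T+N)T^{D_{n-1}-1}\big)$.

{\rm(b)} For arbitrary complex numbers $x_M$ supported on $|M|\le T^n$,
\[
\int_\R\sum_j\frac{h(\alpha^{(j)})}{\mathcal L_j}\Big|\sum_M\frac{x_MA_j(M)}{|M|^{i\tau}}\Big|^2\varrho\Big(\frac\tau T\Big)\frac{d\tau}T
=\sum_M|x_M|^2\Big(\int h\,d\nu_{(n)}+O\big(Z^C(T+|M|)T^{D_{n-1}-1}\big)\Big).
\]

{\rm(c)} Suppose $T^nZ^{n+1}\le X\le T^{n+1}$. There is a nonzero sequence $x_M$, supported on $|M|\le2X$, for which the left side of {\rm(b)} is $O_A(T^{-A}\sum|x_M|^2)$ for every $A$.
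\end{thm}

Part (b) is an analogue of the mean value theorem of Montgomery and Vaughan \cite{MV}. It gives an asymptotic formula for lengths up to $T^{n-\ep}$, and by (c) the exponent $n$ is optimal.

\begin{rmrk}
We do not remove $\mathrm{LB}_n$ for $n\ge5$. Nor do we prove that the exponent $D_{n-2}$ is optimal, although we expect this for the following reason. Suppose $\xi=(|L|/|M|)^{1/n}$ is irrational. A convergent $u/v$ of $\xi$ with $uv$ squarefree typically produces a term of size $T^{D_{n-1}}(uv)^{1-n}$ in $\mathcal M$. At $T\asymp uv$ this is $T^{D_{n-2}}$.
\end{rmrk}

\subsection{\bf Roadmap for the proof of the Main Theorem}
There are three steps.

$\bullet$ We compare the whole Kuznetsov spectral measure with a Sato--Tate model, as quadratic forms (Proposition \ref{key}). No Kloosterman sums are estimated. The geometric side is sorted by the angle between two lattice vectors. Very small angles are rare, intermediate angles cancel, and large angles are rare on average along a flow.

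$\bullet$ The spectral measure is the exponential of its cuspidal part for a suitable convolution. Taking the logarithm expresses the cuspidal part through the full measures in degrees at most $n$.

$\bullet$ We replace each of these measures by its model. Roth's theorem controls the oscillation that remains.

Several ingredients come from earlier work. The use of Stade's formula follows \cite{Bl,GK}. Poincar\'e series supported high in the cusp appear in \cite{Bl2,Ja}, and the mirabolic unfolding is that of Rankin--Selberg theory \cite{JS}. The link between Whittaker functions and Jacobi matrices goes back to Kostant \cite{Ko}; see also \cite{BT}. Random Euler products model $L$-values at $1$ in \cite{CM}. For $n=2,3$, Proposition \ref{key} is related to the large sieve inequalities of \cite{DI,BB}.

\section{\bf Whittaker functions, Maass cusp forms, and Poincar\'e series}

\subsection{\bf Notation}
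We write $X\pc Y$ for $|X|\ll Z^CY$. Implied constants may depend on $\eta$, so factors $T^\ep$ are absorbed by $\pc$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for any prescribed $A$. Let $w$ be a fixed even smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

We keep the centre, and put $\HH=\GL(n,\R)/\mathrm O(n)$ and $\Gamma=\GL(n,\Z)$. Points of $\HH$ are written $g=ua$, with $u$ in the upper unitriangular group $U$ and $a$ positive diagonal. Put
\[
y_j(a)=\frac{a_j}{a_{j+1}},\quad \delta(a)=\prod_{j<k}\frac{a_j}{a_k},\quad da=\prod_j\frac{da_j}{a_j},\quad dg=\frac{du\,da}{\delta(a)},\quad\psi(u)=e^{2\pi i\sum u_{j,j+1}}.
\]
Vectors are rows, and $\Gamma_1\subset\Gamma$ is the stabilizer of $\pm e_n$.

Let $\mathcal X_n$ be the set of isobaric sums $\pi$ of degree $n$ of unitary cuspidal representations that are spherical at all places. Such a $\pi$ has a Langlands parameter $\alpha$ and Satake classes $g_p$, with $\det g_p=p^{-\Sigma\alpha}$, where $\Sigma\alpha=\sum\alpha_j$. By \cite{JS,LRS}, the eigenvalues of $g_p$ have modulus at most $p^{1/2}$, and $|\re\alpha_j|\le\frac12-\frac1{n^2+1}$. By unitarity $-\bar\alpha$ is a permutation of $\alpha$. So if $\alpha$ is not tempered, two coordinates of $\im\alpha$ coincide, and every test function vanishes at $\alpha$.

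Let $\mathcal Q$ be the set of diagonal matrices $\q$ with positive integer entries $q_n\mid\dots\mid q_1$, and put $|\q|=\det\q$. We identify $M$ with the matrix that has $q_j=m_j\cdots m_{n-1}$ and $q_n=1$. Let $A_\pi(\q)$ be the product over $p$ of the Schur polynomials of weight $v_p(\q)$, evaluated at $g_p$. Then $A_\pi(\q)\ll|\q|^{1/2+\ep}$, and $A_\pi(z\q)=z^{-\Sigma\alpha}A_\pi(\q)$ for $z\in\mathbb N$. We take the last formula as the definition for real $z\ge1$.

A \emph{polynomial of length $N$} is a sum $\D(\pi)=\sum x_\q A_\pi(\q)$ over $\q\in z_0\mathcal Q$ with $|\q|\le N$, for some real $z_0\ge1$. Its norms are
\[
\|\D\|^2=\sum|x_\q|^2,\qquad\|\D\|_*^2=\sum|x_\q|^2|\q|.
\]

\subsection{\bf Whittaker functions}
Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. Let $W_\alpha$ be Jacquet's integral multiplied by
\[
\prod_{j<k}\Gamma_\R(1+\alpha_j-\alpha_k)\prod_{j\ne k}\Gamma_\R(1+\alpha_j-\alpha_k)^{-1/2}.
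\]
For the parameter of any $\pi\in\mathcal X_n$ and $\re s\ge1$, Stade's formula \cite{St} reads
\begin{equation}\label{stade}
I_s(\alpha):=\int_{b_n=1}|W_\alpha(b)|^2(\det b)^s\frac{db}{\delta(b)}=\frac{2^{1-n}\Gamma_\R(s)^n}{\Gamma_\R(ns)}\prod_{j\ne k}\frac{\Gamma_\R(s+\alpha_j-\alpha_k)}{\Gamma_\R(1+\alpha_j-\alpha_k)} .
\end{equation}
In particular $I_1$ is a constant.

Let $F$ be smooth and compactly supported modulo $U$, with $F(ug)=\psi(u)F(g)$. Put $F^\#(\alpha)=\int F\overline{W_\alpha}\,\delta^{-1}da$. With $d\mu_n=(2\pi)^{-n}\wp_n(t)\,dt$ on $\R^n$, the Whittaker--Plancherel formula \cite{GK2} is
\begin{equation}\label{planch}
\int F\overline{F'}\,\delta^{-1}da=2^{n-1}\int F^\#\overline{F'^\#}\,d\mu_n .
\end{equation}

\subsection{\bf The spectral measure and its model}
Define the cuspidal measure on $\mathcal X_n$ by
\[
\int f\,d\kappa_n^0=\sum_j\frac1{\mathcal L_j}\int_\R f(\phi_j\otimes|\det|^{i\tau})\,\frac{d\tau}{2\pi}.
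\]
For measures $\kappa$ on $\mathcal X_k$ and $\kappa'$ on $\mathcal X_{k'}$, let $\kappa*\kappa'$ be the image of $|L(1,\pi\times\tilde\pi')|^{-2}\,d\kappa(\pi)\,d\kappa'(\pi')$ under $\boxplus$. This product is commutative and associative. The full spectral measure is
\begin{equation}\label{exp}
\kappa_n=\sum_\n\frac1{r!}\,\kappa^0_{n_1}*\dots*\kappa^0_{n_r}.
\end{equation}

A \emph{model point} is a parameter $\alpha=it$ together with matrices $g_p\in\mathrm U(n)$ such that $\det g_p=p^{-\Sigma\alpha}$. Coefficients $A_\pi(\q)$ and Euler products make sense at model points. Let $\lambda_n$ be the measure under which $t$ is distributed according to $\mu_n$, and the $g_p$ are independent and uniform in their cosets of $\mathrm{SU}(n)$. Note that $\lambda_1=\kappa_1$.

\subsection{\bf Poincar\'e series}
To $F$ and $\D$ we attach the series
\[
\Phi(g)=\sum_\q\frac{\bar x_\q}{\delta(\q)^{1/2}}\sum_{\gamma\in\pm U(\Z)\bs\Gamma_1}F(\q\gamma g),\qquad P(g)=\sum_{\gamma\in\Gamma_1\bs\Gamma}\Phi(\gamma g).
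\]

\begin{prop}\label{parseval}
For two such pairs $(F,\D)$ and $(F',\D')$,
\[
\int_{\Gamma\bs\HH}P\overline{P'}=2^{n-1}\int\overline\D\D'F^\#\overline{F'^\#}\,d\kappa_n,\qquad
\int_{\Gamma_1\bs\HH}\Phi\overline{\Phi'}=2^{n-1}\int\overline\D\D'F^\#\overline{F'^\#}\,d\lambda_n .
\]
If all $\q$ in $\D$ have the same last entry, then $\int_{\Gamma_1\bs\HH}|\Phi|^2=\|\D\|^2\int|F|^2\delta^{-1}da$.
\end{prop}

\begin{proof}
Use the adelic Iwasawa measures that give volume $1$ to the maximal compact subgroups, to $U(\mathbb Q)\bs U(\mathbb A)$ and to $\mathbb Q^\times\bs\mathbb A^1$. They induce $2^{n-1}dg$ on $\Gamma\bs\HH$. In Langlands' decomposition \cite[\S7]{Ar}, a composition carries the weight $1/r!$, and each block carries the measure $d\tau/2\pi$. Terms induced from the residual spectrum are not generic, so they are orthogonal to $P$.

The other forms have Fourier coefficients $\rho(\pi)\delta(\q)^{-1/2}A_\pi(\q)W_\alpha(\q g)$. For a cusp form of norm $1$, the Rankin--Selberg method and \eqref{stade} give $|\rho|^{-2}=L(1,\mathrm{Ad})$; see \cite{LM}. For an Eisenstein series induced from $\pi_1,\dots,\pi_r$ one has
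\[
|\rho|=\prod_k|\rho(\pi_k)|\prod_{j<k}|L(1,\pi_j\times\tilde\pi_k)|^{-1};
\]
see \cite{Sh,GSW3}. Unfolding $P$ shows that its adelic inner product with such a form is $2^{n-1}\overline{\rho\,\D}\,F^\#$. Parseval's identity now gives the first formula.

For the second formula, unfold $\Phi'$ and integrate over $U(\Z)\bs U$, beginning with the last column. Represent $\gamma$ by an element of $\GL(n-1,\Z)$. The term $(\q,\gamma)$ survives this first integration only if $e_{n-1}\gamma=e_{n-1}$ and $q_{n-1}/q_n=q'_{n-1}/q'_n$. By induction, only the terms with $\gamma=1$ and $\q'$ proportional to $\q$ remain. This proves the last assertion. The second formula follows from \eqref{planch} and the orthogonality of characters of $\mathrm{SU}(n)$.
\end{proof}

\section{\bf The Kuznetsov trace formula as a quadratic form}

This section and the next prove the following result, which is unconditional for every $n$.

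\begin{prop}\label{key}
Let $B$ be fixed, let $h$ be a test function on $\R^n$, and let $\D,\D'$ have length at most $T^B$. Then
\[
\int h\,\overline\D\D'\,d\kappa_n-\int h\,\overline\D\D'\,d\lambda_n\pc T^{D_{n-1}}\|\D\|_*\|\D'\|_* .
\]
If the lengths are at most $T^{n-1}Z^{-C}$, the left side is a negligible multiple of $\|\D\|\|\D'\|$. The exponent $C$ does not depend on $B$.
\end{prop}

We may assume that $n\ge2$ and $\|\D\|=\|\D'\|=1$.

\subsection{\bf A crude bound}
Let $k$ be a smooth point-pair invariant on $\HH$, supported within distance $1$. Define its spherical transform by $\int k(b,g)\overline{W_\alpha(g)}\,dg=\hat k(\alpha)\overline{W_\alpha(b)}$. For positive diagonal $b$ put
\[
F_b(g)=\delta(b)^{-1/2}\int_Uk(ub,g)\psi(u)\,du .
\]
Then $F_b^\#=\delta(b)^{-1/2}\,\hat k\,\overline{W_\alpha(b)}$, and
\begin{equation}\label{f}
F_b(be^H)=\delta(b)^{1/2}f(y(b),H),\qquad f(y,H)=\int_Uk(u,e^H)\,e^{2\pi i\sum y_ju_{j,j+1}}du .
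\end{equation}

Put $\|b\|=\prod_j(y_j+y_j^{-1})$. At any point $g$,
\begin{equation}\label{overlap}
\#\{\gamma\in U(\Z)\bs\Gamma:F_b(\q\gamma g)\ne0\}\ll(\|b\||\q|)^C .
\end{equation}
Indeed, after reduction modulo $U(\Z)$, two such $\gamma$ differ by an integer matrix with entries $O((\|b\||\q|)^C)$.

\begin{lem}\label{crude}
Let $K\ge1$. If the derivatives of $k$ of order $l$ are $O_l(K^{D_n+l})$, then for every $A$
\[
\int|\hat k(\alpha)W_\alpha(b)|^2\,(d\kappa_n+d\lambda_n)\ll(K\|b\|)^C\big(1+\max_jy_j/K\big)^{-A}.
\]
Moreover $\kappa_n\{|\alpha|\le K\}\ll K^C$.
\end{lem}

\begin{proof}
Integration by parts gives $f\ll K^{D_n}(1+\max y_j/K)^{-A}$. The first claim then follows from \eqref{overlap} and Proposition \ref{parseval} with $\D=1$.

For the second, take $k\ge0$ of mass $1$, supported within distance $c/K$. Then $|\hat k|\ge\frac12$ for $|\alpha|\le K$. Integrate the first claim against $(\det b)^s\delta(b)^{-1}db$ over $b_n=1$, where $s$ is a large odd integer. By \eqref{stade} and the bound for $\re\alpha_j$ we have $I_s\gg1$, and the claim follows.
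\end{proof}

\subsection{\bf Choice of test function}
Multiply the Euclidean Fourier transform of $h$ by a smooth radial cutoff that equals $1$ near $0$ and is supported in the ball of radius $Z^2/T$. Apply the Paley--Wiener theorem and the spherical inversion formula \cite[Ch.~IV]{He}. We obtain $k$, supported within distance $Z^2/T$, whose derivatives of order $l$ are $O_l((TZ)^{D_n+l})$. On the supports of $\kappa_n$ and $\lambda_n$ it satisfies
\begin{equation}\label{approx}
\hat k(\alpha)=h(\alpha)+O_A\big(Z^{-A}(1+|\alpha|/T)^{-A}\big).
\end{equation}
For tempered $\alpha$ this holds because $h$ varies on the scale $T/Z$ and has been smoothed on the scale $T/Z^2$. For other $\alpha$ it holds because $\im\alpha$ lies at distance $\gg T/Z$ from $\Omega$.

Construct $k'$ in the same way from $w(|t|/TZ)$, and let $F'_b,f'$ be attached to $k'$. For $y_j\ll TZ^2$, both $f$ and $f'$ are supported in $|H|\le Z^2/T$ and satisfy
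\begin{equation}\label{fbound}
(y\partial_y)^l\partial_H^{l'}f\ll_{l,l'}Z^{C+4l}\,T^n(TZ)^{l'} .
\end{equation}

Next we choose a weight in $b$. Fix $A$. Let $\chi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. We require that
\[
\tilde\chi(s)=s^{-1}\int\chi'(x)x^{-s}dx
\]
vanish to order $n$ at $s=-1,-3,\dots,1-2A$. These are finitely many independent linear conditions on $\chi'$. Put $Y=Z^{-1}(T/Z)^{D_{n-1}}$. For $\im\alpha\in\Omega$ we claim that
\begin{equation}\label{mellin}
\int_{b_n=1}|W_\alpha(b)|^2\chi\Big(\frac{\det b}Y\Big)\det b\,\frac{db}{\delta(b)}=\int_{(1)}\tilde\chi(s)Y^{-s}I_{1+s}(\alpha)\frac{ds}{2\pi i}=I_1+O(Z^{-A}).
\end{equation}
To see this, move the part $|\im s|\le T/2Z$ of the contour to $\re s=-2A$. The only pole crossed is at $s=0$. On the new line, Stirling's formula gives $|Y^{-s}I_{1+s}|\ll Z^{-2A}|s|^{O_A(1)}$. The rest of the contour is negligible, since $\tilde\chi$ decays rapidly. For all other $\alpha$ in the spectrum, the left side of \eqref{mellin} is $O(I_1)$.

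Now put $\Delta=\det(b/b_n)=\prod y_j^j$ and
\[
\omega(b)=\omega_0(b_n)\,\Delta\,\chi(\Delta/Y)\prod_jw(y_j/TZ^2),
\]
where $\omega_0\in C_c^\infty(1,2)$ satisfies $\int\omega_0(x)\,dx/x=1$. Then $\omega\pc T^{D_{n-1}}$, and $\omega$ is supported in a box of measure $\pc1$ on which
\begin{equation}\label{box}
b_n\asymp1,\qquad TZ^{-C}\ll y_j\ll TZ^2 .
\end{equation}

Let $\Phi_b,\Phi'_b$ be attached to $(F_b,\D)$ and $(F'_b,\D')$. Subtract the two formulas of Proposition \ref{parseval} and integrate against $\omega$. On the spectral side, Lemma \ref{crude} lets us remove the factors $w(y_j/TZ^2)$ with negligible error. By \eqref{approx} and \eqref{mellin}, we obtain, up to a negligible error,
\begin{equation}\label{O}
2^{n-1}I_1\int h\,\overline\D\D'\,(d\kappa_n-d\lambda_n)=\mathcal K:=\int\omega(b)\int_{\Gamma_1\bs\HH}\Phi_b(g)\sum_{1\ne\gamma\in\Gamma_1\bs\Gamma}\overline{\Phi'_b(\gamma g)}\,dg\,db .
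\end{equation}

\section{\bf Bounding the geometric side}

If $F_b(\q\gamma g)\ne0$, then $|\q||\det g|\asymp\det b$. So when $\D$ and $\D'$ are split dyadically according to $|\q|$, only comparable ranges interact in $\mathcal K$. By Cauchy--Schwarz it suffices to prove, for polynomials of norm $1$ and length $N\le T^B$, that
\begin{equation}\label{goal}
\mathcal K\pc NT^{D_{n-1}},\qquad\text{and that }\mathcal K=0\text{ if }N\le T^{n-1}Z^{-C}.
\end{equation}
For a nonzero row vector $v$, let $\theta(v,g)$ be the sine of the angle between $vg$ and $e_ng$.

\subsection{\bf Counting lattice points}

\begin{lem}\label{lattice}
Let $b$ satisfy \eqref{box}. Suppose that $\q\gamma g\in Ube^H$ in $\HH$, where $\gamma\in\Gamma_1$, $|\q|\le N$ and $|H|\le1$. For $0<\theta\le1$, the number of $v\in\Z^n\setminus\Z e_n$ with $|vg|\ll1$ and $\theta(v,g)\le\theta$ is $\pc\theta NT^{1-n}$.
\end{lem}

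\begin{proof}
We may take $\gamma=1$. Then $g=ua$ with $a_j\gg Z^{-C}T^{n-j}/q_j$. The $j$th coordinate of $vg$ is $(v_j+\sum_{l<j}v_lu_{lj})a_j$, and it is $O(\theta)$ for $j<n$.

Let $S$ be the set of $j<n$ with $\theta Z^Cq_jT^{j-n}\ge1$. If any $v$ is counted, its first nonzero coordinate shows that $S$ is not empty. Choosing $v_1,\dots,v_n$ in turn, we find that the count is $\pc q_n\Pi$, where
\[
\Pi=\prod_{j\in S}\theta Z^Cq_jT^{j-n}\ge1 .
\]

Put $m_j=q_j/q_{j+1}$ for $j<n-1$, and $m_{n-1}=q_{n-1}$. All $m_j$ are at least $1$, and $\prod m_j^j=|\q|/q_n$. Let $s_j=\#(S\cap[1,j])$, and let $\sigma=\max_js_j/j$, attained at $j_0$. Then $1/n\le\sigma\le1$, and
\[
\sum_js_j\ge(n-j_0)s_{j_0}=\sigma j_0(n-j_0)\ge\sigma(n-1).
\]
Hence
\[
1\le\Pi=(\theta Z^C)^{\#S}\prod_j(m_j/T)^{s_j}\le\big(\theta Z^{Cn^2}Nq_n^{-1}T^{1-n}\big)^\sigma .
\]
The last bracket is at least $1$, so we may replace $\sigma$ by $1$.
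\end{proof}

If $\Phi'_b(\gamma g)\ne0$, then $|e_n\gamma g|\ll1$. So the case $\theta=1$ of the lemma proves the second part of \eqref{goal}.

For the first part, put $\theta_1=Z^{C_1}/T$ and $\theta_2=Z^{-C_1}$, with $C_1=C_1(n)$ to be chosen. Let $\varsigma(\theta)\in[0,1]$ equal $1$ on $[2\theta_1,\theta_2]$, be supported in $[\theta_1,2\theta_2]$, and have bounded derivatives in $\log\theta$. Write $\mathcal K=\mathcal K_1+\mathcal K_2$, where $\mathcal K_1$ is obtained by inserting $\varsigma(\theta(e_n\gamma,g))$ into \eqref{O}.

\subsection{\bf Intermediate angles}

\begin{lem}\label{jacobi}
Let $J$ be a real symmetric tridiagonal matrix with entries $\pc1$, whose entries $J_{j,j+1}$ are $\gg Z^{-C}$. There is $C'$ such that every $o\in\mathrm O(n)$ with $|e_no-e_n|\ll Z^{-C'}$ satisfies $\|o-1\|\pc\|oJ-Jo\|$.
\end{lem}

\begin{proof}
Put $E=\|oJ-Jo\|$. We may assume $E\le Z^{-C'}$, since otherwise the claim is trivial. The vectors $e_nJ^l$ with $0\le l<n$ form a triangular basis, and its matrix and the inverse matrix have entries $\pc1$. So $e_no=e_nQ(J)$ for a real polynomial $Q$ such that $Q-1$ has coefficients $\pc|e_no-e_n|$.

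It follows that $e_nJ^l(o-Q(J))\pc E$ for every $l<n$, whence $\|o-Q(J)\|\pc E$. For large $C'$ this gives $\|o-1\|\le1$. Since $Q(J)$ is symmetric, it also gives $\|o-o^{-1}\|\pc E$. Now use $o-1=(o+1)^{-1}o(o-o^{-1})$.
\end{proof}

\begin{prop}
If $C_1$ is large enough, then $\mathcal K_1$ is negligible.
\end{prop}

\begin{proof}
For $g=ue^H$ and $g'=u'e^{H'}$, the substitution $b=e^{H-X}$ in \eqref{f} gives
\[
\int\omega(b)F_b(g)\overline{F'_b(g')}\,db=\psi(u)\overline{\psi(u')}\,G(H,H-H').
\]
The function $G$ is $O(T^C)$, and it vanishes unless $|H-H'|\ll Z^2/T$. By \eqref{fbound}, a derivative in its first argument costs $Z^4$, and one in its second argument costs $TZ$. We apply Fourier inversion in the second argument:
\[
G(H,H-H')=\int\hat G(H,\beta)e^{i\beta\cdot(H-H')}d\beta .
\]
The range $|\beta|>TZ^2$ is negligible.

Unfold $\mathcal K_1$ to $U(\Z)\bs\HH$ and insert $1=\int\vartheta(g_0,g)\,dg_0$. Here $\vartheta$ is a smooth point-pair invariant of mass $1$, supported within distance $Z^{-C_2}$. The relevant $\q,\q',\gamma,g_0,\beta$ have total measure $T^{O(1)}$, by \eqref{overlap}. Put $\xi=\q'\gamma\q^{-1}$ and change the variable $g$ to $\q^{-1}g$. It now suffices to show that each integral
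\begin{equation}\label{osc}
\int\vartheta(g_0,g)\,\varsigma(\theta(e_n\xi,g))\,\hat G(H(g),\beta)\,e^{i(S(g)-S(\xi g))}dg,\qquad S(ue^H)=2\pi\sum_ju_{j,j+1}+\beta\cdot H,
\end{equation}
is negligible. We need only consider $g_0$ for which the original integrand is nonzero at some point $g_1=u_1e^{H_1}$ of the ball around $g_0$.

Write $\xi g_1=u_1'e^{H_1'}o$ as matrices, with $o\in\mathrm O(n)$. Use the coordinates $g=g_1\exp X$, with $X$ symmetric, and let $\exp X=u(X)e^{H(X)}$ in $\HH$. For tridiagonal $J$ put
\[
\Sigma(J,X)=\sum_jJ_{j,j+1}u_{j,j+1}(X)+\sum_jJ_{jj}H_j(X)=\tr(JX)+O(\|J\|\,\|X\|^2).
\]
This is a fixed real-analytic function, and it is linear in $J$. Up to a constant, the phase in \eqref{osc} is
\[
\Sigma(J,X)-\Sigma(J',oXo^{-1}).
\]
Here $J$ and $J'$ are symmetric and tridiagonal with the same diagonal $\beta$. Their off-diagonal entries are $2\pi y_j(e^{H_1})$ and $2\pi y_j(e^{H_1'})$ respectively. Since $|H_1-H_1'|\ll Z^2/T$, we have $\|J-J'\|\pc1$.

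Replacing $o$ by $-o$ if necessary, we have $|e_no-e_n|\asymp\theta(e_n\xi,g_1)\in[\theta_1,2\theta_2]$. Put $\Theta=T\|o-1\|$, so that $\Theta\gg Z^{C_1}$. All derivatives of the phase are $\pc\Theta$. Its gradient at $X=0$ is $J-o^{-1}J'o$. By \eqref{box}, Lemma \ref{jacobi} applies to $J/T$ once $C_1$ is large, and it shows that this gradient is $\gg Z^{-C}\Theta$. These exponents do not depend on $C_1$ or $C_2$. We fix $C_2\ge4$ so large that one directional derivative of the phase is $\gg Z^{-C}\Theta$ on the whole ball.

We have $\theta(v,g)=|vg\wedge e_ng|/(|vg||e_ng|)$, so $\log\theta$ has bounded derivatives in $X$. Hence each derivative of the amplitude costs at most $Z^{C_2}$. Each integration by parts therefore gains $Z^{C+C_2}/\Theta$, which is $O(1/Z)$ for large $C_1$.
\end{proof}

\subsection{\bf Small and large angles}
Write $\Phi_b=\sum_z\Phi_{b,z}$ according to the value $z=q_n$. The function $\Phi_{b,z}$ is supported where $z|e_ng|=b_n(1+O(Z^2/T))$. The same holds for $\Phi'_{b,z'}$, where $z'\in z_0'\mathbb N$. A pair $(\gamma,z')$ is determined by the vector $v=\pm(z'/z_0')e_n\gamma\in\Z^n\setminus\Z e_n$.

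Let $\mathcal N_z(g)$ count the $v\in\Z^n\setminus\Z e_n$ such that
\[
\frac{|vg|}{|e_ng|}=\frac z{z_0'}\big(1+O(Z^2/T)\big)\qquad\text{and}\qquad\theta(v,g)\notin[2\theta_1,\theta_2].
\]
The sum defining $\mathcal K_2$ is an integral over $\Gamma\bs\HH$ of a sum over ordered pairs of distinct rational lines. So Cauchy--Schwarz gives $|\mathcal K_2|^2\le\mathcal R\mathcal R'$, where
\[
\mathcal R=\int|\omega(b)|\sum_z\int_{\Gamma_1\bs\HH}|\Phi_{b,z}(g)|^2\mathcal N_z(g)\,dg\,db
\]
and $\mathcal R'$ is the same expression with the two series interchanged. We show that $\mathcal R\pc NT^{D_{n-1}}$; the proof for $\mathcal R'$ is identical.

Put $a(s)=\mathrm{diag}(1,\dots,1,e^{-s})$, and define a flow on $\HH$ by $\varphi_s(ua)=ua\,a(s)$. It commutes with the stabilizer in $\GL(n,\R)$ of the line $\R e_n$, and it multiplies $dg$ by a constant. It multiplies the component of $vg$ along $e_ng$ by $e^{-s}$ and fixes the orthogonal component. Therefore
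\begin{equation}\label{flow}
\frac d{ds}\log\frac{|v\varphi_s(g)|}{|e_n\varphi_s(g)|}=\theta(v,\varphi_s(g))^2 .
\end{equation}

Let $\Phi^s_{b,z}(g)=\delta(a(s))^{-1/2}\Phi_{ba(s),z}(\varphi_s(g))$. By \eqref{f}, this is the series $\Phi_{b,z}$ with $f(y(b),\cdot)$ replaced by $f(y(ba(s)),\cdot)$. We have
\[
\sup_{0\le s\le1}|\Phi^s_{b,z}(g)|^2\ll\Psi_{b,z}(g):=\int_0^1\big(|\Phi^s_{b,z}(g)|^2+|\partial_s\Phi^s_{b,z}(g)|^2\big)ds .
\]
The last part of Proposition \ref{parseval} and \eqref{fbound} give $\sum_z\int_{\Gamma_1\bs\HH}\Psi_{b,z}\pc T^n$.

In $\mathcal R$, replace $(b,g)$ by $(ba(s),\varphi_s(g))$ and average over $0\le s\le1$. With $b$ running over a slightly larger box \eqref{box}, we obtain
\[
\mathcal R\pc T^{D_{n-1}}\int\sum_z\int_{\Gamma_1\bs\HH}\Psi_{b,z}(g)\int_0^1\mathcal N_z(\varphi_s(g))\,ds\,dg\,db .
\]
Where $\Psi_{b,z}(g)\ne0$, Lemma \ref{lattice} applies, and all vectors counted satisfy $|vg|\ll1$. Those with $\theta<2\theta_1$ number $\pc\theta_1NT^{1-n}\pc NT^{-n}$. The other vectors number $\pc NT^{1-n}$. By \eqref{flow}, each of them is counted only for a set of $s$ of measure $\ll Z^2/(T\theta_2^2)\pc1/T$. So the inner integral is $\pc NT^{-n}$, and $\mathcal R\pc NT^{D_{n-1}}$. This proves \eqref{goal} and Proposition \ref{key}. \qed

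\subsection{\bf A large sieve inequality}
Let $\D$ have length at most $T^B$, with $z_0=1$. Orthogonality of characters and the mean value theorem \cite{MV} in the central variable give
\[
\int_\Omega|\D|^2d\lambda_n\pc T^{D_n-1}\sum|x_\q|^2(T+q_n).
\]
Also $q_n/T\le1+|\q|/T^n$. Applying Proposition \ref{key} to a smooth majorant of $\Omega$, we get for all $n\ge1$
\begin{equation}\label{sieve}
\int_\Omega|\D|^2\,(d\kappa_n+d\lambda_n)\pc T^{D_n}\sum|x_\q|^2\Big(1+\frac{|\q|}{T^n}\Big).
\end{equation}

\section{\bf The contribution from the continuous spectrum}

We now assume $\mathrm{LB}_n$. Given $h$ on $\R^n_0$, let $\bar t$ be the mean of the coordinates of $t\in\R^n$, and put
\[
\tilde h(t)=\frac{2\pi}T\,\varrho(\bar t/T)\,h(t_1-\bar t,\dots,t_n-\bar t).
\]
Then $T\tilde h$ is a test function on $\R^n$, with $2Z$ in place of $Z$.

Choose real $z,z'\ge1$ with $|zL|=|z'M|=N$, and put $\mathcal A(\pi)=A_\pi(zL)\overline{A_\pi(z'M)}$. This function is invariant under twists, and $\mathcal A\pc N$. We have
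\begin{equation}\label{lift}
\mathcal S(L,M;h)=\int\tilde h\mathcal A\,d\kappa_n^0 .
\end{equation}
For functions invariant under the diagonal translation, integration against $\tilde h\,d\mu_{n_1}\cdots d\mu_{n_r}$ equals integration against $h\,d\nu_\n$.

\subsection{\bf Euler products}\label{sec:euler}
We use Li's theorem \cite{Li}. If $\pi$ is cuspidal with analytic conductor at most $Q$, then $L(\sigma,\pi\times\tilde\pi)\ll_\ep Q^\ep$ for $\sigma\ge1+1/\log Q$. Since
\[
\log L(\sigma,\pi\times\tilde\pi)=\sum_{p,l}|\tr g_p^l|^2/(lp^{l\sigma}),
\]
Cauchy--Schwarz gives the same bound for $|L(s,\pi\times\tilde\pi')|^{\pm1}$ when $\re s\ge1+1/\log Q$ and both conductors are at most $Q$. It extends to isobaric sums, and it is trivial at model points.

We can now recall why $\mathrm{LB}_4$ holds. Its $L$-functions are products of $\zeta$ and standard $L$-functions of cusp forms of degree at most $4$ \cite{Ra}. They have the classical zero-free region \cite[Ch.~5]{IK}, with no exceptional zero \cite{HR,Ba,RW}. So, away from a pole, $L'/L\ll\log Q$ between $1+it$ and $1+1/\log Q+it$, and Li's bound finishes the argument. For $n=5$ the hypothesis again reduces to standard $L$-functions; see \cite{GSW2}, and \cite{Th} for Siegel-type zero-free regions.

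\begin{lem}\label{star}
Fix $\ep>0$. Let $\pi_1,\pi_2,\dots$ be boundedly many automorphic or model points with parameters $O(TZ)$, and let $\re s_m\ge\ep$. Expand $\prod_mL(1+s_m,\pi\times\tilde\pi_m)^{\pm1}$ in the coefficients $A_\pi(\q)$, where $\pi$ has degree $k$. The resulting series has $\|\cdot\|_*\pc1$.
\end{lem}

\begin{proof}
The norm $\|\cdot\|_*$ is the $L^2$-norm on $\prod_p\mathrm U(k)$ after the substitution $g_p\mapsto p^{1/2}g_p$. Under this substitution the factor at $p$ becomes $\exp(\sum_lc_{p,l}\tr(g^l)/l)$, where
\[
|c_{p,l}|^2\ll\sum_m|\tr g_p(\pi_m)^l|^2p^{-l(1+2\ep)} .
\]
By Cauchy's identity for Schur functions, the mean square of this factor is at most $\exp(\sum_l|c_{p,l}|^2/l)$. So the norm is at most $\prod_mL(1+2\ep,\pi_m\times\tilde\pi_m)^{O(1)}$, which is $\pc1$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{range}}
By \eqref{exp}, we have $0\le\kappa_n-\kappa_n^0\le\sum_{0<k<n}\kappa_k*\kappa_{n-k}$. By $\mathrm{LB}_n$, the weight in each convolution is $\pc1$ on $\Omega$.

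Let $\D=\sum x_MA(M)$. Branching gives
\[
\D(\pi\boxplus\pi')=\sum x_{\q,\q'}A_\pi(\q)A_{\pi'}(\q'),
\]
where the terms with $|\q||\q'|=m$ come from those with $|M|=m$. The sum of $|x_{\q,\q'}|^2$ over these terms is the mean square of $\sum_{|M|=m}x_MA(M)$ on $\prod_p\mathrm U(k)\times\mathrm U(n-k)$. It is therefore $\ll m^\ep\sum_{|M|=m}|x_M|^2$.

Now apply \eqref{sieve} in $\pi$ and then in $\pi'$. Since $D_k+D_{n-k}\le D_{n-1}+1$, we obtain
\[
\int_\Omega|\D|^2\,d(\kappa_n-\kappa_n^0)\pc T^{D_{n-1}}\sum|x_M|^2(T+|M|).
\]
Together with Proposition \ref{key} for $T\tilde h$, this proves (b). By \eqref{lift} and Cauchy--Schwarz it also proves (a).

For (c), take $x_M=w_1(m/X)$ for $M=(m,1,\dots,1)$, with a nonzero $w_1\in C_c^\infty(1,2)$, and $x_M=0$ otherwise. Each $L(s+i\tau,\phi_j)$ that occurs is entire and has conductor $O((TZ)^n)$. Mellin inversion and the functional equation show that the sum over $M$ is $\ll_AT^C((TZ)^n/X)^A$, which is negligible. \qed

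\subsection{\bf Inversion}
Formula \eqref{exp} says that $1+\sum\kappa_n=\exp(\sum\kappa_n^0)$ for the graded product $*$. On $\Omega$ all the convolutions are finite, by $\mathrm{LB}_n$ and \eqref{sieve}. Taking the logarithm gives
\begin{equation}\label{log}
\mathcal S(L,M;h)=\sum_\n\frac{(-1)^{r-1}}r\,\mathcal E_\n,\qquad
\mathcal E_\n=\int\tilde h\,\mathcal A\,V\,d\kappa_{n_1}\cdots d\kappa_{n_r},
\end{equation}
where $V=\prod_{j<k}|L(1,\pi_j\times\tilde\pi_k)|^{-2}$. For $N\le T^{n-1}Z^{-C}$, Proposition \ref{key} shows that $\mathcal E_{(n)}-\delta_{L,M}\int h\,d\nu_{(n)}$ is negligible.

Let $r\ge2$, and put $e(\n)=\sum_{j<k}n_jn_k$. By \eqref{sieve}, the measure $|\tilde h|\,d\kappa_{n_1}\cdots d\kappa_{n_r}$ has mass $\pc T^{D_n-1-e(\n)}$. The same holds if some $\kappa_{n_j}$ are replaced by $\lambda_{n_j}$.

Call a block $j$ \emph{good} if $n_j\ge2$, or $r\ge3$, or $n=2$. Every pair of blocks contains a good one. For a good block,
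\begin{equation}\label{good}
D_n-1-e(\n)-n_j\le D_{n-2},\qquad\text{that is,}\qquad e(\n)+n_j\ge2(n-1).
\end{equation}
Indeed, $e(\n)\ge2n-3$ if $r\ge3$ or $n=2$. If $r=2$ and $n_j\ge2$, then $e(\n)+n_j=n_j(n-n_j+1)\ge2(n-1)$. So a saving of $T^{-n_j}$ from one good block is all we need.

\subsection{\bf Proof of Theorem \ref{expansion}(a)}

\emph{Step 1: replacing $V$ by a polynomial.}
Let $X=T^{B}$, with $B=B(n)\ge n$ large. Let $\mathsf L_{jk}$ and $\mathsf M_{jk}$ be the Dirichlet series of $L(s,\pi_j\times\tilde\pi_k)$ and of its reciprocal at $s=1$, with the $m$th term multiplied by $w(m/X)$. Put
\[
E_{jk}=1-\mathsf L_{jk}\mathsf M_{jk},\qquad\mathsf M^*_{jk}=\mathsf M_{jk}(1+E_{jk}),\qquad V^*=\prod_{j\ne k}\mathsf M^*_{jk}.
\]
Then $1-\mathsf L_{jk}\mathsf M^*_{jk}=E_{jk}^2$ and $\mathsf M^*_{kj}=\overline{\mathsf M^*_{jk}}$. By Mellin inversion on $\re s=\ep$ and Section \ref{sec:euler}, all these quantities are $\pc1$. By Lemma \ref{star}, the polynomials $E_{jk}$ and $\prod_{k\ne j}\mathsf M^*_{jk}$ in $\pi_j$ have $\|\cdot\|_*\pc1$.

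A pole of $L(1+s,\pi_j\times\tilde\pi_k)$ has $s=i(t_l-t_{l'})$ for two coordinates in different blocks. So on $\Omega$ it satisfies $|s|\gg T/Z$. In the Mellin integral for $\mathsf L_{jk}$, move the part $|\im s|\le cT/Z$ of the contour to $\re s=-\frac12$. The convexity bound gives
\[
\mathsf L_{jk}=L(1,\pi_j\times\tilde\pi_k)+O(T^CX^{-1/2}).
\]
With $\mathrm{LB}_n$, it follows that
\[
V-V^*\pc\sum_{j<k}|E_{jk}|^2+T^{-n^2}.
\]

The polynomial $E_{jk}$ involves only $|\q|>X\ge T^{n_j}$. So \eqref{sieve} gives
\begin{equation}\label{tail}
\int_\Omega|E_{jk}|^2d\kappa_{n_j}\pc T^{D_{n_j}-n_j}.
\end{equation}
For each pair we apply this to a good block. By \eqref{good}, replacing $V$ by $V^*$ changes $\mathcal E_\n$ by $\pc NT^{D_{n-2}}$.

\smallskip\emph{Step 2: replacing each $\kappa_{n_j}$ by $\lambda_{n_j}$.}
We do this for one block at a time, holding the others fixed. Nothing changes if $n_j=1$. Otherwise the block is good, and we apply Proposition \ref{key} in degree $n_j$ to the polynomials
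\[
A_\pi(zL)\prod_{k\ne j}\mathsf M^*_{jk}\qquad\text{and}\qquad A_\pi(z'M)\prod_{k\ne j}\mathsf M^*_{jk}.
\]
Use the description of $\|\cdot\|_*$ in the proof of Lemma \ref{star}. After the substitution made there, all Satake eigenvalues at $p$ have modulus at most $p^{1/2}$. So multiplication by $A_\pi(L)$ costs at most $|L|^{1/2+\ep}$. The scalar $z$ costs $z^{n_j/2}\le z^{n/2}$. Both polynomials therefore have $\|\cdot\|_*\pc N^{1/2}$. By \eqref{good} the error is again $\pc NT^{D_{n-2}}$. We have shown that
\begin{equation}\label{model}
\mathcal E_\n=\int h(t)\,\mathbb E_t[\mathcal AV^*]\,d\nu_\n+O(Z^CNT^{D_{n-2}}),
\end{equation}
where $\mathbb E_t$ is the average over all $g_{k,p}\in\mathrm U(n_k)$ with $\det g_{k,p}=p^{-i\tau_k}$.

\smallskip\emph{Step 3: completing the Euler product.}
For pairs with $n_j=n_k=1$, we change $\mathsf M^*_{jk}$ back to $\zeta(1+i\tau_j-i\tau_k)^{-1}$. The error is admissible, by Step 1. These factors are constant under $\mathbb E_t$.

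For the other pairs, write $\mathsf M^*=2\mathsf M-\mathsf L\mathsf M^2$ and multiply out. We get a combination, with coefficients adding up to $1$, of sums
\[
\sum_{m_1,m_2,\dots}\kappa(m_1,m_2,\dots)\prod_l\frac{w(m_l/X)}{m_l}.
\]
Here the coefficient $\kappa(m_1,m_2,\dots)$ is multiplicative and is $\ll(N\prod m_l)^\ep$. It vanishes if a prime not dividing $|L||M|$ divides $\prod m_l$ exactly once, because $\tr g_{j,p}\overline{\tr g_{k,p}}$ has mean zero.

So the weights $w$ can be removed with error $O(N^\ep X^{-1/4})$. Without the weights, each sum is the Euler product \eqref{euler} for these pairs. Thus we may replace $\mathbb E_t[\mathcal AV^*]$ in \eqref{model} by $\Sg_\n(L,M;t)$, and (a) follows from \eqref{log}. \qed

\subsection{\bf Proof of Theorem \ref{expansion}(b)}
Fix $L,M$ and put $\xi=(|L|/|M|)^{1/n}$. We return to \eqref{model}. Expand $V^*$, with $m_{jk}$ the index in the Dirichlet polynomial $\mathsf M^*_{jk}$, and branch $A(L)$ and $A(M)$ to the blocks. Each resulting term is $\pc\prod m_{jk}^{-1}$. It is homogeneous in $g_{j,p}$ of degree
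\[
v_p\Big(\frac{\ell_j'}{m_j'}\prod_{k\ne j}\frac{m_{jk}}{m_{kj}}\Big),
\]
for some integers with $\prod\ell'_j=|L|$ and $\prod m'_j=|M|$.

The average $\mathbb E_t$ of the term vanishes unless, for every $j$, the rational number in brackets is $\rho_j^{n_j}$ with $\rho_j$ a positive rational. In that case the average is a constant times $\prod\rho_j^{-i\tau_j}$, and $\prod\rho_j^{n_j}=\xi^n$.

The terms in which all $\rho_j$ are equal do not depend on $t$. Their sum is the Haar average of $\mathcal AV^*$ over the groups $\{\det g=1\}$. For this average, $\tr g_j\overline{\tr g_k}$ has mean zero for every pair $j\ne k$. So Step 3 applies to all pairs, and the sum is $\Sg_\n(L,M)+O(X^{-1/4})$.

Consider any other term. By integration by parts, its integral against $h\,d\nu_\n$ is negligible unless $\log(\rho_j/\rho_k)\ll Z^2/T$ for all $j,k$. This forces $\rho_j-\xi\ll Z^2/T$ for all $j$. Moreover $\rho_j\ne\xi$ for some good block $j$. This is clear if all blocks are good, and if $r=2$ then both $\rho_j$ differ from $\xi$.

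Write this $\rho_j$ as $u/v$ in lowest terms. Then $(uv)^{n_j}$ divides $|L||M|\prod m_{kl}$. So the terms with $\rho_j=u/v$ have total size $\pc(uv)^{-n_j}$.

Roth's theorem \cite{Ro} states that $|\xi-u/v|\gg_{\xi,\ep}v^{-2-\ep}$ whenever $u/v\ne\xi$. Hence $u\asymp v\gg T^{1/2}Z^{-2}$. An interval of length $O(Z^2/T)$ contains $O(1+K^2Z^2/T)$ fractions with $K<v\le2K$. Summing dyadically over $T^{1/2}Z^{-2}\ll K\le T^{C}$, we get
\[
\sum(uv)^{-n_j}\pc\max_KK^{-2n_j}(1+K^2/T)\pc T^{-n_j}.
\]
By \eqref{good}, these terms contribute $\pc T^{D_{n-2}}$. \qed

\section{\bf Proof of the Main Theorem}

Let $n=4$, so that $\mathrm{LB}_n$ holds, $D_{n-1}=6$ and $D_{n-2}=3$. For every $\alpha$ in the spectrum, with $t=\im\alpha$, Stirling's formula gives
\begin{equation}\label{stirling}
h_{T,R}(\alpha)\ll e^{-|t|^2/T^2}\prod_{j<k}(1+|t_j-t_k|)^R\prod_{k=2}^4(1+|t_1+t_k|)^{2R/3}.
\end{equation}
Let $\Lambda$ run over the nine linear forms in these products, and put
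\[
\sigma_Z(t)=w(2|t|/TZ)\prod_\Lambda\big(1-w(Z\Lambda(t)/T)\big).
\]
This is a symmetric function supported in $\Omega$. Where $\sigma_Z\ne1$, the right side of \eqref{stirling} is $\ll T^{8R}Z^{-R/2}e^{-|t|^2/2T^2}$. On the support of $\sigma_Z$, each derivative of $h_{T,R}(it)$ gains a factor $O(Z/T)$.

Let $Z$ run dyadically from $Z_0=T^\eta$ to $Z_1\asymp T^c$. For part (b), take $Z_1$ smaller if necessary, so that $Z_1^C\le T^\delta$. Then $\sigma_{Z_0}h_{T,R}$ is $T^{8R}$ times a test function. For $Z>Z_0$, the function $(\sigma_Z-\sigma_{Z/2})h_{T,R}$ is $T^{8R}Z^{-R/2}$ times a test function.

The remainder $(1-\sigma_{Z_1})h_{T,R}$ contains all the non-tempered forms. By Lemma \ref{crude} and the bound $\Sg_\n(L,M;t)\ll(N(2+|t|))^\ep$, it contributes $O(T^{8R+C}Z_1^{-R/2})$ to $\mathcal S$ and to the main terms. This is $O(T^{8R})$ for large $R$.

Apply Theorems \ref{expansion} and \ref{range}(a) to each piece. For $R>2C$, the factors $Z^C$ in the error terms add up to $O(T^{C\eta})$, and we take $\eta=\ep/C$. This proves (b) and (c). For fixed $L,M$ it also gives
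\[
\mathcal S(L,M;h_{T,R})=\sum_\n\frac{(-1)^{r-1}}r\,\Sg_\n(L,M)\int h_{T,R}\,d\nu_\n+O(T^{3+8R+\ep}).
\]

It remains to expand the integrals. For fixed real $\sigma$, Stirling's series for $|\Gamma(\sigma+ix)|^2$ proceeds in powers of $x^{-2}$. So does the binomial series for $(1+4x^2)^{R/3}$. Since $R$ is large, the first few terms and the remainder are integrable across the hyperplanes $\Lambda=0$. Rescaling $t$ by $T$ gives
\[
\int h_{T,R}\,d\nu_\n=T^{8R+9-e(\n)}\big(c_{\n,0}+c_{\n,2}T^{-2}+c_{\n,4}T^{-4}+O(T^{-6})\big),\qquad c_{\n,0}>0 .
\]
For $\n=(4),\ (3,1),\ (2,2),\ (2,1,1),\ (1,1,1,1)$ we have $e(\n)=0,3,4,5,6$. After collecting the orderings of each $\n$, the coefficients $(-1)^{r-1}/r$ add up to $1,-1,-\frac12,1,-\frac14$ respectively. Keeping the terms of order greater than $T^{3+8R}$ gives (a). \qed

\begin{thebibliography}{99}\small
\bibitem{Ar} J. Arthur, \emph{An introduction to the trace formula}, Clay Math. Proc. 4 (2005).
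\bibitem{Ba} W. Banks, \emph{Twisted symmetric-square $L$-functions and the nonexistence of Siegel zeros on $\GL(3)$}, Duke Math. J. 87 (1997).
\bibitem{Bl} V. Blomer, \emph{Applications of the Kuznetsov formula on $\GL(3)$}, Invent. Math. 194 (2013).
\bibitem{Bl2} V. Blomer, \emph{Density theorems for $\GL(n)$}, Invent. Math. 232 (2023).
\bibitem{BB} V. Blomer, J. Buttcane, \emph{Global decomposition of $\GL(3)$ Kloosterman sums and the spectral large sieve}, arXiv:1512.01152.
\bibitem{Br} R. Bruggeman, \emph{Fourier coefficients of cusp forms}, Invent. Math. 45 (1978).
\bibitem{BT} F. Brumley, N. Templier, \emph{Large values of cusp forms on $\GL_n$}, Selecta Math. 26 (2020).
\bibitem{BZ} J. Buttcane, F. Zhou, \emph{Plancherel distribution of Satake parameters of Maass cusp forms on $\GL_3$}, IMRN (2020).
\bibitem{CM} J. Cogdell, P. Michel, \emph{On the complex moments of symmetric power $L$-functions at $s=1$}, IMRN (2004).
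\bibitem{DI} J.-M. Deshouillers, H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982).
\bibitem{FM} T. Finis, J. Matz, \emph{On the asymptotics of Hecke operators for reductive groups}, Math. Ann. 380 (2021).
\bibitem{GK2} D. Goldfeld, A. Kontorovich, \emph{On the determination of the Plancherel measure for Lebedev--Whittaker transforms on $\GL(n)$}, Acta Arith. 155 (2012).
\bibitem{GK} D. Goldfeld, A. Kontorovich, \emph{On the $\GL(3)$ Kuznetsov formula with applications to symmetry types of families of $L$-functions}, in Automorphic Representations and $L$-Functions, Tata Institute, 2013.
\bibitem{GSW} D. Goldfeld, E. Stade, M. Woodbury, \emph{An orthogonality relation for $\GL(4,\R)$}, with an appendix by B. Huang, Forum Math. Sigma 9 (2021).
\bibitem{GSW2} D. Goldfeld, E. Stade, M. Woodbury, \emph{An asymptotic orthogonality relation for $\GL(n,\R)$}, arXiv:2212.14534.
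\bibitem{GSW3} D. Goldfeld, E. Stade, M. Woodbury, \emph{The first coefficient of Langlands Eisenstein series for $\SL(n,\Z)$}, arXiv:2303.05442.
\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{HR} J. Hoffstein, D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, IMRN (1995).
\bibitem{IK} H. Iwaniec, E. Kowalski, \emph{Analytic Number Theory}, AMS, 2004.
\bibitem{JS} H. Jacquet, J. Shalika, \emph{On Euler products and the classification of automorphic representations I}, Amer. J. Math. 103 (1981).
\bibitem{Ja} S. Jana, \emph{Applications of analytic newvectors for $\GL(n)$}, Math. Ann. 380 (2021).
\bibitem{Ko} B. Kostant, \emph{The solution to a generalized Toda lattice and representation theory}, Adv. Math. 34 (1979).
\bibitem{LM} E. Lapid, Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015).
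\bibitem{Li} X. Li, \emph{Upper bounds on $L$-functions at the edge of the critical strip}, IMRN (2010).
\bibitem{LRS} W. Luo, Z. Rudnick, P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. 66 (1999).
\bibitem{MT} J. Matz, N. Templier, \emph{Sato--Tate equidistribution for families of Hecke--Maass forms on $\SL(n,\R)/\mathrm{SO}(n)$}, Algebra Number Theory 15 (2021).
\bibitem{MV} H. Montgomery, R. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. 8 (1974).
\bibitem{Ra} D. Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\SL(2)$}, Ann. of Math. 152 (2000).
\bibitem{RW} D. Ramakrishnan, S. Wang, \emph{On the exceptional zeros of Rankin--Selberg $L$-functions}, Compositio Math. 135 (2003).
\bibitem{Ro} K. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika 2 (1955).
\bibitem{Sh} F. Shahidi, \emph{Eisenstein Series and Automorphic $L$-Functions}, AMS, 2010.
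\bibitem{St} E. Stade, \emph{Archimedean $L$-factors on $\GL(n)\times\GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002).
\bibitem{Th} J. Thorner, \emph{Power sums and Siegel-type zero-free regions for $L$-functions}, arXiv:2608.12257.
\bibitem{Wo} T. A. Wong, \emph{A vertical Sato--Tate law for $\GL(4)$}, arXiv:2509.13256.
\bibitem{Zh} F. Zhou, \emph{Weighted Sato--Tate vertical distribution of the Satake parameter of Maass forms on $\mathrm{PGL}(N)$}, Ramanujan J. 35 (2014).
\end{thebibliography}
\end{document}
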